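# An intrinsic isometry theorem for multi-parameter barcodes: fibered matchings, geodesics and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isometry theorem identifies the interleaving distance between single-parameter persistence modules with the cost of an optimal matching of their barcodes. With several parameters it fails, even for direct sums of interval modules. It was recently restored for sums of rectangles by passing to the *intrinsic* interleaving distance, the infimal length of a path between two modules. For intervals of general shape, which can split and merge along a path, the intrinsic distance has remained undetermined.

In this article, we determine it for all pointwise finite dimensional, interval decomposable modules with two parameters. It equals a combinatorial distance defined by locally constant matchings of bars on diagonal lines, and it is realized by explicit geodesics. With three or more parameters, the two distances agree up to a factor 2, which is optimal. We deduce intrinsic versions of the stability conjectures of Botnan–Lesnick and of Bjerkevik, with constants that do not depend on the number of parameters.

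**Keywords:** multi-parameter persistence, interval modules, isometry theorem, intrinsic metrics.

## 1. Introduction

Persistent homology encodes the topology of a filtered space in a *persistence module*. Such modules are compared with the *interleaving distance* $d_{\rm I}$, which is algebraic and is controlled by the noise in the data. They are interpreted through their *barcodes*, which are compared with the combinatorial *bottleneck distance* $d_{\rm B}$.

**Single-parameter barcodes.** With one parameter, $d_{\rm I}=d_{\rm B}$ [10, 11, 13]. Hence a small perturbation of a module moves each bar by a small amount.

**Multi-parameter barcodes.** With $n\ge2$ parameters, a module has a barcode when it is *interval decomposable*. Even then, $d_{\rm B}/d_{\rm I}$ is unbounded, since a small perturbation can cut an interval in two [7]. For sums of rectangles, $d_{\rm B}\le(2n-1)d_{\rm I}$, and this is sharp for $n=2$ [4].

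Ali and Needham [1] recovered an equality for rectangles: $d_{\rm B}$ is the infimal $d_{\rm I}$-length of a path of rectangle decomposable modules. Let $\hat d_{\rm I}$ be the corresponding infimum over paths of arbitrary interval decomposable modules. The general problem is to *express $\hat d_{\rm I}$ as the cost of an optimal matching*.

**Contributions.** We match bars separately on each diagonal line. Two matched bars must remain matched as the line moves, for as long as a nonzero shifted morphism between them exists. This defines the *fibered bottleneck distance* $d_{\rm F}$ (Definition 2), which does not depend on the coefficient field. We prove four results about it.

1. **Every path induces a matching** (Proposition 4). For all $n$, one has $d_{\rm I}\le d_{\rm F}\le\hat d_{\rm I}$. The intervals may have any shape, and there may be infinitely many of them.

2. **An isometry theorem holds with two parameters** (Theorem 9):
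$$\hat d_{\rm I}=d_{\rm F}.$$
Finite distances are realized by geodesics, which can be chosen finitely presented when their endpoints are.

3. **With more parameters, the optimal factor is 2** (Theorem 9 and Proposition 10):
$$d_{\rm F}\le\hat d_{\rm I}\le2d_{\rm F}.$$
The upper bound is attained for every $n\ge3$.

4. **Three stability conjectures hold in intrinsic form** (Section 6). For sums of upset modules, $d_{\rm B}=\hat d_{\rm I}$. For geometrically convex intervals, $d_{\rm B}\le2\hat d_{\rm I}$, and the constant is 1 along paths that stay in this class. For arbitrary intervals, Bjerkevik's refinement distance satisfies $f_R\le\hat d_{\rm I}$.

**Related work.** The closest result is [1, Theorem 4.4], on finite sums of rectangles, where summands never split. Its formula does not extend: $\hat d_{\rm I}$ can be much smaller than $d_{\rm B}$, and it can be twice as large (Example 1). Building local matchings and composing them along a path goes back to [10, 11]. Intrinsic distances are studied in this way in [1, 3, 8, 15].

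Bottleneck stability with respect to $d_{\rm I}$ was conjectured for convex intervals in [7] and for upsets in [5]. Ali, Needham, Stefanou and Zhou [2] proved stability of the weaker Hausdorff distance for both classes. They identify the coherence of matchings across lines as the main obstruction to going further. Bjerkevik [5, Section 4.4] showed that $f_R$ is a distance on interval decomposable modules, and conjectured that it is within a constant factor of $d_{\rm I}$. We prove the versions of these three conjectures with $\hat d_{\rm I}$ in place of $d_{\rm I}$, and make no claim about the original statements.

Dey and Xin [12] characterized interleavings between two single intervals through diagonal lines and components of intersections, and we use their description of morphisms. Loiseaux, Carrière and Blumberg [14] assemble intervals from bars matched across neighboring diagonal lines, using the Lipschitz behavior of endpoints. Section 5 uses a continuous form of this assembly. Coherent transport of matchings between lines also appears in [9], for generic two-parameter filtering functions.

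**Outline.** Section 2 fixes the setting and Section 3 introduces fibered matchings. We obtain matchings from paths in Section 4, and paths from matchings in Section 5. Section 6 compares $d_{\rm F}$ with earlier distances.

## 2. Background

**Notations.** We fix a field $\Bbbk$ and an integer $n\ge2$. The space $\mathbb R^n$ has the product order, and $x<y$ means that all coordinate inequalities are strict. A real number $t$ also denotes the vector $(t,\dots,t)$. Let $H=\{h\in\mathbb R^n:\sum_k h_k=0\}$. Every point is uniquely of the form $h+t$ with $h\in H$, and we set $\pi(h+t)=h$. We identify $h$ with the *line* $h+\mathbb R$.

**Modules and distances.** A *module* is a functor $M$ from $\mathbb R^n$ to finite dimensional vector spaces. Its shift is $M(\varepsilon)_x=M_{x+\varepsilon}$. An *$\varepsilon$-interleaving* is a pair of morphisms $\varphi\colon M\to N(\varepsilon)$ and $\psi\colon N\to M(\varepsilon)$ whose two composites are the transition morphisms. The infimum of such $\varepsilon$ is $d_{\rm I}(M,N)$.

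A set $X$ is *order-convex* if $x\le y\le z$ and $x,z\in X$ imply $y\in X$. The module $\Bbbk^X$ is then $\Bbbk$ on $X$, with identity maps, and zero elsewhere. An *interval* is a nonempty order-convex set that is connected under comparability. A module is *interval decomposable* if it is a direct sum of modules $\Bbbk^I$ with $I$ an interval. These intervals are unique, by Azumaya's theorem.

The distance $d_{\rm B}$ is the infimum of the $\varepsilon$ for which some partial bijection pairs $\varepsilon$-interleaved summands, every unpaired summand being $\varepsilon$-interleaved with $0$.

**Definition 1 (Intrinsic interleaving distance).** The *length* of a $d_{\rm I}$-continuous path $\gamma$ is the supremum of $\sum_kd_{\rm I}(\gamma(t_{k-1}),\gamma(t_k))$ over all subdivisions. We let $\hat d_{\rm I}(M,N)\in[0,\infty]$ be the infimal length of a path of interval decomposable modules from $M$ to $N$.

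**Barcodes.** An interval $I$ equals $U_I\cap D_I$, where $U_I$ and $D_I$ are the upset and downset that it generates. Given upsets $U\subseteq U'$ and downsets $D'\subseteq D$, the identity on $U\cap D'$ defines a morphism $\Bbbk^{U\cap D}\to\Bbbk^{U'\cap D'}$. Such morphisms give a $t$-interleaving between $I$ and its interior for every $t>0$. The connected components of this interior are open intervals. Replacing each interval by these components therefore changes neither $d_{\rm I}$ nor $\hat d_{\rm I}$.

From now on, a *barcode* is a family $\mathcal B=(I_i)$ of open intervals such that each point lies in finitely many of them. It is necessarily countable, and we identify it with $\bigoplus_i\Bbbk^{I_i}$. Upsets and geometrically convex intervals have connected or empty interiors, so for them the replacement does not change $d_{\rm B}$ either.

A set is *rectilinear* if it is a union of faces of a finite axis-parallel grid. Finitely presented interval decomposable modules give finite barcodes of rectilinear intervals that are bounded below. Every such barcode arises in this way: replace the open cells of the grid by half-open ones.

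**Births and deaths.** For an open interval $I$, write
$$U_I=\{h+t:t>\beta_I(h)\},\qquad D_I=\{h+t:t<\delta_I(h)\}.$$
Each of $\beta_I,\delta_I$ is either identically infinite or 1-Lipschitz for the sup norm on $H$. Put $\ell_I=\delta_I-\beta_I$. The set $\Omega_I=\{\ell_I>0\}=\pi(I)$ is open and connected. For $h\in\Omega_I$, the *bar* of $I$ at $h$ is $(\beta_I(h),\delta_I(h))$, viewed as a subset of the line $h$.

Two intervals are *$\varepsilon$-close at $h$* if $|\beta_I-\beta_J|\le\varepsilon$ and $|\delta_I-\delta_J|\le\varepsilon$ at $h$, equal infinite values having difference zero. This is a closed condition on $h$. We also define the continuous function
$$g_{IJ}=\max(\delta_J-\beta_I,\ \delta_I-\beta_J)\colon H\to(-\infty,\infty].$$
We will use three elementary facts.

- **(F1)** If $I,J$ are $\varepsilon$-close at $h$, then both terms in $g_{IJ}(h)$ are within $\varepsilon$ of $\ell_I(h)$, and also of $\ell_J(h)$.
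- **(F2)** A morphism $\Bbbk^I\to\Bbbk^J(\varepsilon)$ is given by a scalar at each point of the open set $I\cap(J-\varepsilon)$. These scalars agree at comparable points, so they are locally constant (see [12]). If one of them is nonzero on the line $h$, naturality along $h$ gives $\beta_J-\varepsilon\le\beta_I<\delta_J-\varepsilon\le\delta_I$ at $h$.
- **(F3)** Suppose that $x_\nu\to x$, that $c>0$, and that $x_\nu\pm c\in I_{i_\nu}$. Then $x\in I_{i_\nu}$ for large $\nu$, by order-convexity. Hence $i_\nu$ takes finitely many values.

## 3. The fibered bottleneck distance

Throughout, $\mathcal B=(I_i)$ and $\mathcal C=(J_j)$ are barcodes. The index $i$ refers to $\mathcal B$ and $j$ to $\mathcal C$. We write $\beta_i,\ell_j,g_{ij}$ for $\beta_{I_i},\ell_{J_j},g_{I_iJ_j}$, and so on.

### 3.1 Fibered matchings

**Definition 2 (Fibered matching).** Consider open sets $W_{ij}\subseteq\Omega_i\cap\Omega_j$, and say that $i$ and $j$ are *matched at $h$* if $h\in W_{ij}$. These sets form a *fibered $\varepsilon$-matching* if:

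- **(M1)** at each line, each index is matched with at most one other;
- **(M2)** $I_i$ and $J_j$ are $\varepsilon$-close on $W_{ij}$;
- **(M3)** every bar of $\mathcal B$ or $\mathcal C$ of length greater than $2\varepsilon$ is matched;
- **(M4)** $g_{ij}\le\varepsilon$ on the boundary $\partial W_{ij}$.

The *fibered bottleneck distance* $d_{\rm F}(\mathcal B,\mathcal C)$ is the infimum of such $\varepsilon$.

The first three conditions give an ordinary $\varepsilon$-matching on every line. The fourth specifies where a pair is allowed to separate.

**Remark 1.** By (M2), (M4) and (F1), one has $\ell_i,\ell_j\le2\varepsilon$ on $\partial W_{ij}$. So $W_{ij}$ contains every component of $\{\ell_i>2\varepsilon\}$ or $\{\ell_j>2\varepsilon\}$ that it meets.

**Proposition 1.** *A fibered $\varepsilon$-matching induces an $\varepsilon$-interleaving. Hence $d_{\rm I}\le d_{\rm F}$.*

*Proof.* The set $U_i\cap(D_j-\varepsilon)$ projects into $\{g_{ij}>\varepsilon\}$. By (M4), its part $S_{ij}$ over $W_{ij}$ is a union of its components. By (M2), $S_{ij}\subseteq I_i\cap(J_j-\varepsilon)$. Define the component of $\varphi$ from $i$ to $j$ to be $1$ on $S_{ij}$ and $0$ elsewhere.

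Naturality only needs to be checked for $x\le y$ with $x\in I_i$ and $y+\varepsilon\in J_j$. The straight segment from $x$ to $y$ then lies in $U_i\cap(D_j-\varepsilon)$. So $x\in S_{ij}$ if and only if $y\in S_{ij}$, as required. Define $\psi$ symmetrically.

The composites are diagonal by (M1). If $x$ and $x+2\varepsilon$ lie in $I_i$, then $i$ is matched with a unique $j$ at $\pi(x)$. By (M2), the corresponding entries of $\varphi_x$ and $\psi_{x+\varepsilon}$ are both $1$. The other composite is treated in the same way. ∎

### 3.2 Testing on finite sets

The following relaxation has a slack $\eta$ that does not accumulate under composition.

**Definition 3.** Let $\eta>0$ and let $K\subset\mathbb R^n$ be finite. An *$(\varepsilon,\eta,K)$-matching* is a family of open sets $W_{ij}\subseteq\Omega_i\cap\Omega_j$, only finitely many of them nonempty, satisfying (M1), (M2) and:

- **(M3′)** for $x\in K$, every bar containing $x\pm(\varepsilon+\eta)$ is matched;
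- **(M4′)** $g_{ij}\le\varepsilon+\eta$ on $\partial W_{ij}$.

A fibered $\varepsilon$-matching yields one for all $\eta$ and $K$: keep the $W_{ij}$ for which both $I_i$ and $J_j$ meet $K$.

**Lemma 2 (Composition).** *An $(\varepsilon,\eta,K)$-matching $W$ from $\mathcal B$ to $\mathcal C$ and an $(\varepsilon',\eta,K)$-matching $W'$ from $\mathcal C$ to $\mathcal D$ give an $(\varepsilon+\varepsilon',\eta,K)$-matching from $\mathcal B$ to $\mathcal D$.*

*Proof.* Put $W''_{im}=\bigcup_j(W_{ij}\cap W'_{jm})$. Conditions (M1) and (M2) are immediate. A bar of $\mathcal B$ containing $x\pm(\varepsilon+\varepsilon'+\eta)$, with $x\in K$, is matched with a bar containing $x\pm(\varepsilon'+\eta)$, which is matched in turn. This and its symmetric counterpart give (M3′).

A point of $\partial W''_{im}$ lies in the closure of some $W_{ij}\cap W'_{jm}$, and on the boundary of one of these two sets, say $W_{ij}$. At that point, $g_{im}\le g_{ij}+\varepsilon'\le\varepsilon+\varepsilon'+\eta$. ∎

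**Lemma 3 (Compactness).** *Let $\varepsilon_\nu\to\varepsilon$ and $\eta_\nu\to0$, and let $K_\nu$ be increasing finite sets with dense union. If $\mathcal B$ and $\mathcal C$ admit $(\varepsilon_\nu,\eta_\nu,K_\nu)$-matchings $W^\nu$, then they admit a fibered $\varepsilon$-matching.*

*Proof.* For each pair $(i,j)$ and each component $G$ of $\{g_{ij}>\varepsilon\}$, choose $h_G\in G$. There are countably many such choices. After passing to a subsequence, each statement "$h_G\in W^\nu_{ij}$" is eventually true or eventually false. Let $W_{ij}$ be the union of the components for which it is eventually true. Then (M4) holds.

Any $h\in G$ is joined to $h_G$ by a path in $G$. For large $\nu$, one has $g_{ij}>\varepsilon_\nu+\eta_\nu$ along this path, so the path avoids $\partial W^\nu_{ij}$. Therefore, whenever $g_{ij}(h)>\varepsilon$,
$$h\in W_{ij}\iff h\in W^\nu_{ij}\qquad\text{for all large }\nu.\tag{1}$$
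This gives $W_{ij}\subseteq\Omega_i\cap\Omega_j$, together with (M1) and (M2).

For (M3), let $V$ be a component of $\{\ell_i>2\varepsilon\}$. By density, there is $x\in\bigcup K_\nu$ with $\pi(x)\in V$ and $x\pm\varepsilon\in I_i$. For large $\nu$, the matching $W^\nu$ pairs $I_i$ at $\pi(x)$ with an interval containing $x$. Only finitely many intervals contain $x$, so one index $j$ occurs infinitely often. By (F1), $g_{ij}(\pi(x))>\varepsilon$. Hence $\pi(x)\in W_{ij}$ by (1), and $V\subseteq W_{ij}$ by Remark 1. The bars of $\mathcal C$ are handled symmetrically. ∎

By Lemma 3, the infimum defining $d_{\rm F}$ is attained when it is finite. By Lemmas 2 and 3, $d_{\rm F}$ satisfies the triangle inequality.

## 4. From paths to matchings

This section is devoted to the lower bound on lengths.

**Proposition 4 (Stability along paths).** *A path of barcodes of length $\Lambda<\infty$ induces a fibered $\Lambda$-matching between its endpoints. Hence $d_{\rm F}\le\hat d_{\rm I}$.*

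### 4.1 A local lemma

**Lemma 5.** *For all $\mathcal B$, $\eta$ and $K$, there is $r>0$ with the following property. If $0<\varepsilon<r$ and $\mathcal C$ is any barcode $\varepsilon$-interleaved with $\mathcal B$, then $\mathcal B$ and $\mathcal C$ admit an $(\varepsilon,\eta,K)$-matching.*

*Proof.* **Choice of $r$.** Let $\mathcal F$ be the finite set of distinct intervals of $\mathcal B$ that meet $K$. For each pair $I\ne I'$ in $\mathcal F$, choose a line $h_{II'}$ whose intersections with $I$ and $I'$ differ. Let $S$ consist of these lines and of $\pi(K)$.

For $I\in\mathcal F$, the nonempty finite set $S\cap\Omega_I$ lies in a compact connected subset of $\Omega_I$. So there is $\kappa\in(0,\eta]$ such that, for every $I\in\mathcal F$, this set lies in a single component $V_I$ of $\{\ell_I>\kappa\}$. Let $V_I^+$ be the component of $\{\ell_I>\kappa/2\}$ containing $V_I$.

For $x\in K$, let $\rho_x(t)$ be the number of indices $i$ with $x\pm t\in I_i$. This function is integer valued and non-increasing for $t\ge0$, so it is constant near some $t_x\in(0,\eta)$. Choose $r<\kappa/8$ so small that:

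- (a) $\rho_x$ is constant on $[t_x-r,t_x+r]\subset(0,\eta)$, for all $x\in K$;
- (b) if $h_{II'}\in\Omega_I\cap\Omega_{I'}$, then $I$ and $I'$ are not $2r$-close at $h_{II'}$.

Let $(\varphi,\psi)$ be an $\varepsilon$-interleaving with $0<\varepsilon<r$. Call $j$ a *partner* of $I\in\mathcal F$ if $I$ and $J_j$ are $\varepsilon$-close on $V_I^+$. In that case $V_I^+\subseteq\Omega_j$, because $2\varepsilon<\kappa/2$.

**An interval $I\in\mathcal F$ of multiplicity $\mu$ has at least $\mu$ partners.** The set
$$A=\{x:\pi(x)\in V_I^+,\ x\in I,\ x+2\varepsilon\in I\}$$
is open. It is connected, since it has nonempty connected fibers over $V_I^+$. Fix $x\in A$ and restrict the interleaving identity at $x$ to the $\mu$ copies of $I$. This writes the identity matrix of size $\mu$ as a sum over $j$ of matrices of rank at most one. At least $\mu$ of them are nonzero.

For such a $j$, some components of $\varphi$ and $\psi$ have a composite
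$$\Bbbk^I\to\Bbbk^{J_j}(\varepsilon)\to\Bbbk^I(2\varepsilon)$$
that is nonzero at $x$. By (F2), it is nonzero on all of $A$. Both factors are thus nonzero on every line of $V_I^+$. The inequalities in (F2) then show that $j$ is a partner of $I$.

**If $I\ne I'$ share a partner, then $V_I\cap V_{I'}=\varnothing$.** Suppose otherwise. The intervals $I$ and $I'$ are $2\varepsilon$-close on $V_I^+\cap V_{I'}^+$. On the closure of $V_I\cap V_{I'}^+$, this gives
$$\ell_{I'}\ge\kappa-4\varepsilon>\kappa/2.$$
So $V_I\cap V_{I'}^+$ is nonempty, open and closed in $V_I$. Hence $V_I\subseteq V_{I'}^+$, and symmetrically $V_{I'}\subseteq V_I^+$. The line $h_{II'}$ meets $I$ or $I'$, so it belongs to $V_I\cup V_{I'}\subseteq V_I^+\cap V_{I'}^+$. This contradicts (b).

**The matching.** For each $I\in\mathcal F$, assign distinct partners $j(i)$ to the copies $i$ of $I$, and put $W_{i\,j(i)}=V_I$. All other sets are empty. Condition (M1) follows from the previous step, and (M2) holds by definition. On $\partial V_I$ we have $\ell_I=\kappa\le\eta$, so (F1) gives (M4′).

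It remains to check (M3′) at $x\in K$. Every bar of $\mathcal B$ containing $x$ is matched, because $\pi(x)\in S$. The number of bars of $\mathcal C$ containing $x\pm t_x$ is the rank of the transition map of $\mathcal C$ from $x-t_x$ to $x+t_x$. By the interleaving and (a), this rank is at most
$$\rho_x(t_x-\varepsilon)=\rho_x(t_x+\varepsilon).$$
The bars counted by the right-hand side are matched with distinct bars of $\mathcal C$ containing $x\pm t_x$. Therefore all bars of $\mathcal C$ containing $x\pm t_x$ are matched. Since $t_x<\eta$, this proves (M3′). ∎

### 4.2 Proof of Proposition 4

Let $\gamma$ be the path, parametrized by $[0,1]$, and fix $\eta$ and $K$. For each $t$, let $r(t)$ be the radius given by Lemma 5 for $\gamma(t)$. Let $O_t$ be a neighborhood of $t$ on which $d_{\rm I}(\gamma(t),\gamma(\cdot))<r(t)$.

By Cousin's lemma, $[0,1]$ can be subdivided into segments, each containing a point $t$ and contained in $O_t$. Add these points to the subdivision. Then, of any two consecutive points $t_{k-1},t_k$, one lies in the neighborhood attached to the other.

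Lemma 5 gives an $(\varepsilon_k,\eta,K)$-matching for the $k$-th step, with $\varepsilon_k$ arbitrarily close to $d_{\rm I}(\gamma(t_{k-1}),\gamma(t_k))$. By Lemma 2, the endpoints admit a $(\Lambda+\eta,\eta,K)$-matching. Since $\eta$ and $K$ are arbitrary, Lemma 3 concludes the proof. ∎

## 5. From matchings to paths

We now prove the upper bounds on $\hat d_{\rm I}$, and then show that they are optimal.

**Proposition 6 (Interpolation).** *Suppose that $\mathcal B$ and $\mathcal C$ admit a fibered $\varepsilon$-matching. They are joined by a path of barcodes of length at most $\varepsilon$ if $n=2$, and at most $2\varepsilon$ in general. If both come from finitely presented modules, so does every barcode on the path.*

### 5.1 The space of matched bars

Let $E$ be obtained from the disjoint union of all the $\Omega_i$ and $\Omega_j$ by identifying $(i,h)$ with $(j,h)$ for $h\in W_{ij}$. We write $[i,h]$ and $[j,h]$ for the classes. By (M1), a point of $E$ is an unmatched bar or a matched pair of bars. The $\Omega_i$ embed in $E$ as disjoint open sets, and so do the $\Omega_j$. The projection $\pi\colon E\to H$ is a local homeomorphism. It follows that:

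$(\ast)$ *If a sequence in $E$ has two distinct limits, they are unmatched bars $[i,h]$ and $[j,h]$ with $h\in\partial W_{ij}$.*

Fix $L\ge\varepsilon$. For $s\in[0,L]$, put $u=L-s$ and define on $E$
$$\beta^s=\min(\beta_i+s,\ \beta_j+u),\qquad\delta^s=\max(\delta_i-s,\ \delta_j-u).\tag{2}$$
At an unmatched bar, the terms involving the missing index are omitted. Let $E_s=\{\beta^s<\delta^s\}$, and attach the bar $(\beta^s,\delta^s)$ to each point of $E_s$. This bar is one of the two *pure* segments
$$(\beta_i+s,\ \delta_i-s),\qquad(\beta_j+u,\ \delta_j-u),$$
or one of the two *mixed* segments
$$(\beta_i+s,\ \delta_j-u),\qquad(\beta_j+u,\ \delta_i-s).$$
By (M2) and (M3), the bars of $E_0$ are those of $\mathcal B$, and the bars of $E_L$ are those of $\mathcal C$.

**Lemma 7.**

1. *Each point of $\mathbb R^n$ lies in finitely many bars of $E_s$.*
2. *If the bars of $\xi_\nu\in E_s$ contain $x_\nu\pm c$, where $c>0$ and $x_\nu\to x$, then a subsequence of $(\xi_\nu)$ converges in $E_s$.*
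3. *$E_s$ is open in $E$. Near any $\xi\in E_s$, formula (2) holds with only the indices present at $\xi$.*
4. *$E_s$ is Hausdorff.*

*Proof.* A pure segment lies in $I_i$ or $J_j$. By (M2), a point $y$ of the first mixed segment satisfies $y-s\in I_i$ and $y+u\in J_j$. A point of the second satisfies $y+s\in I_i$ and $y-u\in J_j$. This proves item 1.

**Item 2.** Pass to a subsequence on which the type of segment is constant. By (F3) and the inclusions above, we can also make the indices in that segment constant. At $h=\pi(x)$, the segment still has length at least $2c$. If it is pure, then $[i,h]$ or $[j,h]$ is the required limit. If it is mixed, then $g_{ij}(h)\ge L+2c>\varepsilon$. So $h\in W_{ij}$ by (M4), and the matched pair at $h$ is the required limit.

**Item 3.** The claim is clear at a matched pair. Let $\xi=[i,h]\in E_s$ be unmatched. Nearby points $[i,h']$ belong to $E_s$, since their bars contain the first pure segment. Suppose that this containment is strict along a sequence $h_\nu\to h$. Then $i$ is matched at $h_\nu$, and one of the mixed segments contains the first pure segment. The argument for mixed segments in item 2 shows that $i$ is matched at $h$, a contradiction. The case $\xi=[j,h]$ is symmetric.

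**Item 4.** Suppose that two limits as in $(\ast)$ both lie in $E_s$. Then $\ell_i(h)+\ell_j(h)>2s+2u=2L$. But $\ell_i+\ell_j\le2g_{ij}\le2\varepsilon$ at $h$, by (M4). ∎

We say that a component $P$ of $E_s$ *sweeps an interval* if $\pi$ is injective on $P$ and the union of the bars of $P$ is an open interval. If every component does, these intervals form a barcode $\mathcal Z_s$, by Lemma 7(1).

**Lemma 8.** *If all components of $E_s$ and $E_t$ sweep intervals, then $d_{\rm F}(\mathcal Z_s,\mathcal Z_t)\le|s-t|$.*

*Proof.* For components $P\subseteq E_s$ and $Q\subseteq E_t$, put $W_{PQ}=\pi(P\cap Q)$. This set is open, and (M1) is clear. Conditions (M2) and (M3) hold because (2) is 1-Lipschitz in $s$.

Let $h\in\partial W_{PQ}$. If $\ell_P(h)=0$ or $\ell_Q(h)=0$, then (F1) gives (M4). Otherwise, $P$ and $Q$ each have a point over $h$. These two points are distinct, and they are limits of the same sequence in $P\cap Q$. By $(\ast)$, after possibly exchanging $s$ and $t$, they are unmatched bars $[i,h]\in P$ and $[j,h]\in Q$ with $h\in\partial W_{ij}$. Formula (2) gives
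$$g_{PQ}(h)=g_{ij}(h)-L+t-s\le|t-s|.\qquad∎$$

### 5.2 Proof of Proposition 6

By Lemma 8 and Proposition 1, it suffices to show that all components sweep intervals, for the stated value of $L$.

**Two parameters, with $L=\varepsilon$.** Identify $H=\{(h,-h)\}$ with $\mathbb R$. The order becomes $(h,t)\le(h',t')\iff t'-t\ge|h'-h|$. So the region strictly between two 1-Lipschitz functions is order-convex.

A component $P$ of $E_s$ is a connected Hausdorff 1-manifold. Any two of its points are joined by an arc. Along this arc $\pi$ is locally injective, hence strictly monotone. Thus $\pi$ identifies $P$ with an open segment of $\mathbb R$. By Lemma 7(3), each of $\beta^s,\delta^s$ is 1-Lipschitz or identically infinite on this segment.

At a finite endpoint of the segment, $\delta^s-\beta^s$ tends to zero. Otherwise, Lemma 7(2) would produce a point of $P$ over that endpoint. Extend both functions by their common limit beyond each finite endpoint. The region between the extensions is an open interval, and it is the union of the bars of $P$.

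**Any number of parameters, with $L=2\varepsilon$.** By symmetry, assume $s\le\varepsilon\le u$. By (M3), no unmatched bar of $\mathcal C$ belongs to $E_s$. So $E_s$ lies in the disjoint union of the $\Omega_i$. By (M2), its bars over $\Omega_i$ lie in $I_i$. Their union is $X_i=X_i^+\cap X_i^-$, where
$$X_i^+=I_i\cap\Big((U_i+s)\cup\bigcup_j\big((U_j+u)\cap\pi^{-1}W_{ij}\big)\Big),$$
and $X_i^-$ is defined in the same way from $D_i-s$ and $D_j-u$. Both sets are open.

We claim that $X_i^+$ is an upset of $I_i$. Let $x\le y$ with $x\in X_i^+$ and $y\in I_i$. If $x\in U_i+s$, then so is $y$. Otherwise $x\in U_j+u$ and $\pi(x)\in W_{ij}$ for some $j$. The segment from $x$ to $y$ lies in $I_i\cap(U_j+u)$, so $\delta_i-\beta_j>u\ge\varepsilon$ along its projection. By (M4), this projection stays in $W_{ij}$. Hence $y\in X_i^+$.

Dually, $X_i^-$ is a downset of $I_i$. Thus $X_i$ is open and order-convex. Its components are the intervals swept by the components of $E_s\cap\Omega_i$.

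**Finite presentation.** The four types of segment fill out the sets
$$(U_i+s)\cap(D_i-s),\quad(U_j+u)\cap(D_j-u),\quad(U_i+s)\cap(D_j-u),\quad(U_j+u)\cap(D_i-s),$$
where the last two are used only over $W_{ij}$. By (M4), each of their components lies entirely over $W_{ij}$ or entirely off it. So the intervals of $\mathcal Z_s$ are obtained by grouping components of these sets. For finitely presented endpoints, there are finitely many such components, all rectilinear and bounded below. ∎

Propositions 1, 4 and 6, applied to an optimal fibered matching, give our main result.

**Theorem 9 (Intrinsic isometry).** *On pointwise finite dimensional, interval decomposable $n$-parameter modules,*
$$d_{\rm I}\le d_{\rm F}\le\hat d_{\rm I}\le2d_{\rm F}.$$
*If $n=2$, then $\hat d_{\rm I}=d_{\rm F}$, and every finite distance is the length of a path. The same statements hold if all modules, including those along paths, are required to be finitely presented.*

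### 5.3 Optimality of the factor 2

When $n\ge3$, a chain of matched intervals can return to its starting line at a different height. A single interval cannot follow such a chain.

**Proposition 10.** *For every $n\ge3$, there are finitely presented interval decomposable modules with $d_{\rm F}=1$ and $\hat d_{\rm I}=2$.*

*Proof.* **Construction.** Let $T$ be large, let $e_1,\dots,e_n$ be the standard basis, and put $Q=(0,6)^n$ and $v_k=(T+4)e_k-4$. The interval
$$Y_k=\{x:x>0\text{ or }x>v_k\}\cap\{x:x<6\text{ or }x<v_k+6\}$$
is the union of the cubes $Q$ and $Q+v_k$ and of the tube $\{0<x<v_k+6\}$. This tube has width 2 in all directions other than $e_k$. Put $o_0=0$ and $o_k=o_{k-1}+v_k-1$, and define
$$X_0=Q+1,\qquad X_k=Y_k+o_{k-1}\quad(1\le k\le n),\qquad X_{n+1}=Q+o_n.$$
The last cube of $X_k$ is $Q+o_k+1$, and the first cube of $X_{k+1}$ is $Q+o_k$. Let $\mathcal B$ consist of the $X_k$ with $k$ even, and $\mathcal C$ of those with $k$ odd.

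**Proof that $d_{\rm F}\le1$.** Match $X_k$ with $X_{k+1}$ on $W_k=\pi(Q+o_k)$. Consecutive sets $W_k$ are disjoint for large $T$, which gives (M1). Unmatched bars lie in tubes, which gives (M3).

Let a line of $\overline{W_k}$ meet $\overline Q+o_k$ in $[a,a']$. On this line, the birth and death values of $X_k$ and $X_{k+1}$ are
$$(a+1-\sigma,\ a'+1)\qquad\text{and}\qquad(a,\ a'+\tau),$$
where $\sigma,\tau\in[0,2]$ are the contributions of the tubes. This gives (M2).

Take $o_k$ as origin. If $\sigma>0$, then $k\ge1$, and the line enters $\overline Q$ at a point $y$ with $y_k=0$ and $y_m>4$ for all $m\ne k$. If $\tau>0$, then $k<n$, and the line leaves $\overline Q$ at a point $z$ with $0\le z_m<2$ for all $m\ne k+1$. These cannot both happen, because there is an index $m\notin\{k,k+1\}$ and $y_m-y_k=z_m-z_k$. On $\partial W_k$ we have $a=a'$, so $g=\max(1,\sigma+\tau-1)=1$. This is (M4).

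**Proof that $\hat d_{\rm I}\ge2$.** Suppose that some path from $\mathcal B$ to $\mathcal C$ has length $2\lambda<2$. By Proposition 4, its midpoint $\mathcal Z$ admits fibered $\lambda$-matchings with both $\mathcal B$ and $\mathcal C$. Put $c_k=o_k+3$ and $h_k=\pi(c_k)$.

Every point of the polygonal path with vertices $3,\ 1,\ v_k+5,\ v_k+3$ is the center of an open cube of side 2 contained in $Y_k$. So $h_{k-1}$ and $h_k$ lie in one component of $\{\ell_{X_k}>2\lambda\}$. By Remark 1, $X_k$ is matched with the same member $Z_k$ of $\mathcal Z$ at both lines. Let $Z_0$ and $Z_{n+1}$ be the members matched with $X_0$ at $h_0$ and with $X_{n+1}$ at $h_n$.

At $h_k$, the bar of $X_{k+1}$ has endpoints $c_k\pm3$, so the bar of $Z_{k+1}$ contains $c_k\pm2$. The other matching therefore pairs $Z_{k+1}$ at $h_k$ with some $X_m$ containing $c_k$, where $m\equiv k\pmod2$. As $T\to\infty$, the sets $X_m/T$ with $1\le m\le n$ converge to the successive edges of the path $0,\ e_1,\ e_1+e_2,\dots$. The sets $X_0/T$ and $X_{n+1}/T$ converge to its ends, and the points $c_k/T$ to its vertices. So $m=k$ for large $T$, and $Z_k=Z_{k+1}$.

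It follows that $Z_0=Z_{n+1}$. But $o_n$ is the diagonal vector $T+4-5n$, so $h_0=h_n$. On this line, the bar of $Z_0$ would be $\lambda$-close to the bars of both $X_0$ and $X_{n+1}$. This is impossible for large $T$. Theorem 9 now gives both equalities. ∎

## 6. Comparison with other distances

### 6.1 The case of upsets and convex intervals

**Proposition 11 (Upsets).** *For barcodes of upsets, $\hat d_{\rm I}=d_{\rm F}=d_{\rm B}$ for every $n$. Finite distances are realized by paths of such barcodes.*

*Proof.* Here $\ell_i=\ell_j=g_{ij}=\infty$. So (M4) forces each $W_{ij}$ to be $\varnothing$ or $H$. A fibered $\varepsilon$-matching is thus a bijection pairing upsets that are $\varepsilon$-close everywhere. By (F2) and Proposition 1, two upsets are $\varepsilon$-close everywhere exactly when they are $\varepsilon$-interleaved. No upset is interleaved with $0$, so $d_{\rm F}=d_{\rm B}$. The upsets $(I_i+s)\cup(J_j+\varepsilon-s)$, for matched pairs and $s\in[0,\varepsilon]$, form a path of length at most $\varepsilon$. Proposition 4 gives the reverse bound. ∎

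For finitely presented two-parameter modules of this kind, $\hat d_{\rm I}$ is therefore computable in polynomial time by [12]. Computing $d_{\rm I}$ on the same class is NP-hard over finite fields [6].

We call $I$ *unpinched* if $\{\ell_I>t\}$ is connected or empty for every $t\ge0$. Geometrically convex intervals are unpinched, since $\{\ell_I>t\}=\pi(I\cap(I-t))$.

**Proposition 12 (Unpinched intervals).** *For barcodes of unpinched intervals, $d_{\rm B}\le2d_{\rm F}\le2\hat d_{\rm I}$. If a path of length $\Lambda$ consists of such barcodes, then its endpoints satisfy $d_{\rm B}\le\Lambda$.*

*Proof.* Take a fibered $\varepsilon$-matching. Pair $i$ with $j$ if the sets $\{\ell_i>2\varepsilon\}$ and $\{\ell_j>2\varepsilon\}$ are both nonempty and contained in $W_{ij}$. This is a partial bijection by (M1). Paired intervals are $\varepsilon$-interleaved, by Proposition 1 applied to $W_{ij}$ alone.

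A bar longer than $4\varepsilon$ is matched with a bar longer than $2\varepsilon$, and the two corresponding intervals are paired by Remark 1. So unpaired intervals are $2\varepsilon$-interleaved with $0$. This proves the first claim.

For the second, cut the path into pieces of length at most $\theta$. Apply Proposition 4 and the construction above to each piece, and compose the partial bijections. The resulting pairs are $\Lambda$-interleaved. An unpaired interval is $\Lambda$-interleaved with one that is $2\theta$-interleaved with $0$. Hence $d_{\rm B}\le\Lambda+2\theta$ for every $\theta>0$. ∎

### 6.2 General intervals

Following [5], an *$\varepsilon$-refinement* of a module replaces each indecomposable summand $M$ by a subquotient $M_1/M_2$ such that
$$\operatorname{im}(M(-\varepsilon)\to M)\subseteq M_1,\qquad M_2\subseteq\ker(M\to M(\varepsilon)).$$
The quantity $f_R$ is the infimum of the $\varepsilon$ for which two modules have a common $\varepsilon$-refinement. The main theorem of [5] gives $f_R(M,N)\le2w\,d_{\rm I}(M,N)$ when $w=\sup_x\dim M_x$ is finite and positive.

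**Proposition 13.** *For all barcodes, $f_R\le d_{\rm F}\le2f_R$ and $d_{\rm F}\le2d_{\rm B}$. In particular, $f_R\le\hat d_{\rm I}$, and $d_{\rm F}\le4w\,d_{\rm I}$ with $w$ as above.*

*Proof.* **Refinements.** Take $L=2\varepsilon$ and $s=\varepsilon$ in Section 5.2. The relative upset $X_i^+$ contains $I_i\cap(I_i+\varepsilon)$, and the relative downset $X_i^-$ contains $I_i\cap(I_i-\varepsilon)$. So $\mathcal Z_\varepsilon$ is an $\varepsilon$-refinement of $\mathcal B$, and symmetrically of $\mathcal C$. Hence $f_R\le d_{\rm F}$.

Conversely, an $\varepsilon$-refinement replaces each $I_i$ by an order-convex subset, obtained by trimming every bar by at most $\varepsilon$ at each end. Match $I_i$ with each component $P$ of the interior of this subset, over $\Omega_P$. Conditions (M1)–(M3) are clear. Condition (M4) follows from (F1), since $\ell_P=0$ on $\partial\Omega_P$. The triangle inequality gives $d_{\rm F}\le2f_R$.

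**Bottleneck distance.** It suffices to construct a fibered $2\varepsilon$-matching from an $\varepsilon$-interleaving $(\varphi,\psi)$ between two intervals $I,J$, with $\varepsilon>0$. Put $g^+=\delta_J-\beta_I$ and $g^-=\delta_I-\beta_J$. Let $\Phi$ and $\Psi$ be the sets of lines on which $\varphi$ and $\psi$ are nonzero. By (F2), $\Phi$ is open and closed in $\{g^+>\varepsilon\}$, and $\Psi$ is open and closed in $\{g^->\varepsilon\}$. Any line carrying a bar longer than $2\varepsilon$ belongs to $\Phi\cap\Psi$.

The intervals are $\varepsilon$-close on $\Phi\cup\Psi$. On $\Phi\cap\Psi$, this follows from (F2). On $\Phi\setminus\Psi$, both bars have length at most $2\varepsilon$, which supplies the two missing inequalities:
$$\delta_I\le\beta_I+2\varepsilon<\delta_J+\varepsilon,\qquad\beta_I<\delta_J-\varepsilon\le\beta_J+\varepsilon.$$
The case of $\Psi\setminus\Phi$ is symmetric.

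Now put $W=(\Phi\cap\{g^+>2\varepsilon\})\cup(\Psi\cap\{g^->2\varepsilon\})$. By (F1), it contains every line carrying a bar longer than $4\varepsilon$. Let $h\in\partial W$, say in the closure of the first set. Then $h\in\Phi$ and $g^+(h)=2\varepsilon$. If $g^-(h)>2\varepsilon$, then $\ell_I+\ell_J=g^++g^->4\varepsilon$ at $h$. This would give $h\in\Psi$ and so $h\in W$, which is impossible. Thus (M4) holds with $2\varepsilon$. ∎

There is no bound of $d_{\rm B}$ by a multiple of $\hat d_{\rm I}$ in general. Indeed, $d_{\rm B}/d_{\rm I}$ is already unbounded for $w=1$, by shrinking the necks in the example of [5, Section 2.2]. The next example shows that both factors 2 in Proposition 13 are attained.

**Example 1.** In $\mathbb R^2$, let
$$I=(0,6)^2\cup\big((-10,6)\times(4,6)\big),\qquad J=(-1,5)^2\cup\big((-1,1)\times(-1,15)\big).$$
Taking $\varphi$ to be the identity on $(0,4)^2$ and $\psi$ the identity on $(-1,5)^2$ gives a 1-interleaving. The square $(0,5)^2$ is a common 1-refinement.

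On the line $x_2-x_1=p$, with $0\le p\le14$, the bars in the coordinate $x_1$ are
$$(\min(0,4-p),\ 6-p)\qquad\text{and}\qquad(-1,\ \max(5-p,1)).$$
Hence $g_{IJ}\ge\max(7-p,\ p-3)\ge2$. A fibered $\varepsilon$-matching with $\varepsilon<2$ must match the bars at $p=0$. By (M4), it then matches them at $p=14$, where their births differ by 9. So $d_{\rm F}\ge2$, and we obtain
$$d_{\rm B}=f_R=1,\qquad\hat d_{\rm I}=d_{\rm F}=2.$$

## 7. Conclusion

We identified the intrinsic interleaving distance between two-parameter barcodes with the cost of an optimal fibered matching. With more parameters, this cost determines the intrinsic distance up to the optimal factor 2, and determines it exactly for upsets. Two questions remain.

1. For $n\ge3$, an exact formula for $\hat d_{\rm I}$ would have to account for the order in which intervals are cut and joined, as Proposition 10 shows. We do not know such a formula.

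2. For finitely presented modules, the proof of Lemma 3 shows that one may take each $W_{ij}$ to be a union of the finitely many components of $\{g_{ij}>\varepsilon\}$. Deciding whether $d_{\rm F}\le\varepsilon$ is therefore a finite combinatorial problem. We leave its complexity open.

## References

1. M. Ali, T. Needham. Intrinsic interleaving distance on the space of rectangle-decomposable persistence modules. arXiv:2612.04235, 2026.
2. M. Ali, T. Needham, A. Stefanou, L. Zhou. On the Hausdorff stability of barcodes over posets. arXiv:2601.16947, 2026.
3. D. Beers, G. Grindstaff. Intrinsic bottleneck distance for merge trees. arXiv:2509.02755, 2025.
4. H. B. Bjerkevik. On the stability of interval decomposable persistence modules. *Discrete Comput. Geom.* 66, 2021.
5. H. B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. arXiv:2305.15550.
6. H. B. Bjerkevik, M. B. Botnan, M. Kerber. Computing the interleaving distance is NP-hard. *Found. Comput. Math.* 20, 2020.
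7. M. B. Botnan, M. Lesnick. Algebraic stability of zigzag persistence modules. *Algebr. Geom. Topol.* 18, 2018.
8. M. Carrière, S. Oudot. Local equivalence and intrinsic metrics between Reeb graphs. *Proc. SoCG*, 2017.
9. A. Cerri, M. Ethier, P. Frosini. On the geometrical properties of the coherent matching distance in 2D persistent homology. *J. Appl. Comput. Topol.* 3, 2019.
10. F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas, S. Oudot. Proximity of persistence modules and their diagrams. *Proc. SoCG*, 2009.
11. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37, 2007.
12. T. K. Dey, C. Xin. Computing bottleneck distance for multi-parameter interval decomposable persistence modules. arXiv:1803.02869.
13. M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. *Found. Comput. Math.* 15, 2015.
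14. D. Loiseaux, M. Carrière, A. J. Blumberg. Multi-parameter Module Approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees. arXiv:2206.02026.
15. O. Vipond. Local equivalence of metrics for multiparameter persistence modules. arXiv:2004.11926, 2020.
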